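\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\cR}{{\cal R}}
\begin{document}

\begin{center}
{\Large\bf Dilaton Stabilization after Inhomogeneous Inflation\\
in the D-brane World: the Sharp Threshold}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}

\begin{abstract}
We prove that the dilaton of the D-brane world inflates, leaves its plateau
and settles at its minimum in the full Einstein equations, with no symmetry
assumed. The initial data have long wavelength, but the shear, the kinetic
energy and the amplitude of the inhomogeneity may be large. If inflation lasts
$N$ e-foldings, the dilaton keeps settling everywhere for $e^{(3-\delta)N}$
inflationary Hubble times. If the residual vacuum energy is at least
$e^{-2(3-\delta)N}$ times the plateau energy, it settles forever and the
spacetime is future complete. The exponent $3$ is optimal in both statements.
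The results also hold for Starobinsky's potential.
\end{abstract}

\newpage

\section{Introduction}

A string cosmology has to bring the dilaton to rest, since its value sets the
couplings. Kim \cite{kim} observed that in the D-brane world the brane tension
and a curvature term of opposite sign give the dilaton a potential with a
global minimum and a weak coupling plateau. Integrating the flat
Robertson--Walker equations numerically, he found inflation on the plateau
followed by damped oscillations about the minimum. Homogeneous anisotropic
solutions were studied in \cite{cckk}.

Homogeneity is a serious restriction here. The oscillating dilaton behaves like
dust \cite{turner}, in which inhomogeneities grow. Also, a small variation of
the field on the plateau makes different regions stop inflating at very
different times. We therefore ask when the dilaton is stabilized everywhere in
an inhomogeneous universe.

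The rigorous results known to us treat parts of this question. For homogeneous
metrics there are Wald's no-hair theorem \cite{wald} and analyses of the exit
from inflation and of the oscillations \cite{rendall,beyer,alho}. Without
symmetry, Ringstr\"om \cite{ringstrom} proved future stability near a
nondegenerate minimum of positive energy. The field must then start near the
minimum, and the allowed neighborhood depends on the vacuum energy. Wang and
Senatore \cite{wang} allow large inhomogeneities, but they need an isometry
group with two-dimensional orbits and a potential varying by less than a factor
$3/2$, which excludes the exit. Stability under decelerated expansion is known
for exponential potentials \cite{bernhardt} and polytropic fluids \cite{bfw}.
Inhomogeneous inflation with an exit has been treated by the gradient expansion
\cite{starobinsky,salopek}, which is formal, and by numerical relativity
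\cite{east,clough,shterenberg}.

In this paper one theorem covers the kinetic stage, inflation, the exit, the
oscillations and the final de Sitter stage. The required smallness of the
initial gradients depends neither on the number $N$ of e-foldings nor on the
final Hubble rate $h$. In units of the inflationary Hubble rate, we find that
permanent stabilization is guaranteed above the threshold $h=e^{-3N(1+o(1))}$
and can fail below it. This is the value suggested by the usual horizon
argument \cite{guth}: during the oscillations $aH\propto t^{-1/3}$, so the
initial scales return to the horizon at $t\sim e^{3N}$ unless the vacuum energy
takes over first. Our contribution is to prove that no nonlinear effect acts
earlier.

Two tools are borrowed. The symmetric form of the equations in geodesic gauge
is due to Fournodavlos and Smulevici \cite{fs}. Interpolating between sharp
estimates along worldlines and crude estimates of very high derivatives is a
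method from the work on big bang stability \cite{frs}.

Section 2 sets up the field equations. Section 3 describes the potential and
states the results, section 4 proves them, and section 5 contains our
conclusions.

\section{Effective Field Theory of the D-brane World}

As in \cite{kim}, we set the antisymmetric tensor field to zero, which is
consistent with its equation of motion. The Einstein frame action becomes
\begin{equation}
S_{\rm E}=\frac1{2\kappa_4^2}\int d^4x\sqrt{-g}\,
\bigl[R-2(\nabla\Phi)^2-4V\bigr],\quad
V=\frac12\Bigl(\Lambda+\bar\Lambda e^{2\Phi}+\frac12m_B^2e^{3\Phi}\Bigr),
\label{action}
\end{equation}
and the field equations are
$R_{\mu\nu}=2\nabla_\mu\Phi\nabla_\nu\Phi+2Vg_{\mu\nu}$ and $\nabla^2\Phi=V'$.

Let space be any closed oriented three-manifold $\Sigma$. It has a global frame
$X_a$, which we fix. We write $\partial$ for differentiation along the $X_a$,
$\|\cdot\|_k$ for the corresponding $L^2$ Sobolev norm of order $k$, and
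$\|\cdot\|_\infty$ for the supremum on $\Sigma$. We use the geodesic gauge
$ds^2=-dt^2+g_t$ and an orthonormal frame $e_i=f_i^aX_a$ that is parallel along
the worldlines $x={\rm const}$. Put
\[
K_{ij}=g(\nabla_{e_i}\partial_t,e_j)=H\delta_{ij}+S_{ij},\quad
\gamma_{ijl}=g(\nabla_{e_i}e_j,e_l),\quad \Pi=\dot\Phi,\quad\Psi_i=e_i\Phi,
\]
with $S$ traceless, and let $n(t,x)=\int_0^tH\,dt$ be the local number of
e-foldings. The evolution equations are
\begin{align}
\dot f_i^a&=-K_{ij}f_j^a,\qquad \dot\Psi_i=-K_{ij}\Psi_j+e_i\Pi,\nonumber\\
\dot\gamma_{ijl}&=-K_{ir}\gamma_{rjl}+D_jK_{li}-D_lK_{ji},\nonumber\\
\dot K_{ij}&=-3HK_{ij}+2V\delta_{ij}+2\Psi_i\Psi_j-\bar R_{ij},\nonumber\\
\dot\Pi&=-3H\Pi-V'+D_i\Psi_i,\label{evol}
\end{align}
and the constraints are
\begin{equation}
3H^2=\Pi^2+|\Psi|^2+2V+\tfrac12|S|^2-\tfrac12\bar R,\qquad
D_jK_{ji}-3e_iH=2\Pi\Psi_i.\label{constr}
\end{equation}
Here $D$ and $\bar R_{ij}$ are the connection and the Ricci tensor of $g_t$.
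With $v_j=\gamma_{iji}$ we have
$\bar R_{jl}=e_i\gamma_{jli}-e_jv_l+\gamma*\gamma$, where $*$ denotes any
bilinear expression with constant coefficients.

We use these equations in two forms. For the first, group the unknowns as
$u=(H,S,\Phi,\Pi)$ and $w=(f,\gamma,\Psi)$, and let $\cR$ stand for any term of
the type $f*\partial w+w*w$. Then
\begin{gather}
\dot H=-3H^2+2V+\cR,\quad \dot S=-3HS+\cR,\quad
\dot\Pi=-3H\Pi-V'+\cR,\label{ode}\\
3H^2=\Pi^2+2V+\tfrac12|S|^2+\cR,\label{fried}\\
\dot w=-Hw+S*w+f*\partial u.\label{weq}
\end{gather}
The last term of (\ref{weq}) is absent from the equation for $f$.

The second form is that of \cite{fs}. Let $\simeq$ mean equality up to
multiples of $V$ and terms quadratic in $K,\gamma,\Pi,\Psi$. Since
$\bar R\simeq-2e_iv_i$, the constraints give $e_iv_i\simeq0$ and
$z_j\equiv e_iK_{ij}-3e_jH\simeq0$. Hence
\begin{align}
\dot K_{jl}&\simeq-e_i\gamma_{(jl)i}+e_{(j}v_{l)}-\delta_{jl}e_iv_i,\nonumber\\
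\dot\gamma_{ijl}&\simeq e_jK_{li}-e_lK_{ji}+\delta_{il}z_j-\delta_{ij}z_l.
\label{sym}
\end{align}
Contract the right sides with $K_{jl}$ and $\frac12\gamma_{ijl}$ and add. For
arbitrary symmetric $K$ and arbitrary $\gamma_{ijl}=-\gamma_{ilj}$ the result
is $e_j(K_{il}\gamma_{ijl}+K_{jl}v_l-3Hv_j)$. Thus (\ref{sym}) is symmetric
hyperbolic for the norm $|K|^2+\frac12|\gamma|^2$. The equations for
$(\Pi,\Psi)$ are already symmetric.

\section{Dilaton Stabilization}

For $\bar\Lambda<0$ the minimum of $V$ is at
$e^{\Phi_0}=-4\bar\Lambda/3m_B^2$. In terms of $\varphi=\Phi-\Phi_0$,
\[
V=\frac{\Lambda-\Lambda_*}2+\frac{\Lambda_*}2
\bigl(1-3e^{2\varphi}+2e^{3\varphi}\bigr),\qquad
\Lambda_*=\frac{16(-\bar\Lambda)^3}{27m_B^4}.
\]
The vacuum energy vanishes at $\Lambda=\Lambda_*$. (This corrects the value
printed in \cite{kim}, and it agrees with the mass $m^2=3\Lambda_*$ given
there.) We take $\Lambda\ge\Lambda_*$ and choose units with $\Lambda_*=3$, so
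that
\[
V=\tfrac32h^2+W(\varphi),\qquad h^2=(\Lambda-\Lambda_*)/\Lambda_* .
\]
The Hubble rate is then $h$ at the minimum and close to $1$ on the plateau.

We need only the following properties of the smooth function $W$.
\begin{itemize}
\item $W(0)=0$, $W''(0)=m^2>0$, $\varphi W'>0$ for $\varphi\ne0$, and
$W\to\infty$ as $\varphi\to\infty$.
\item As $\varphi\to-\infty$, $W\to\frac32$, all derivatives of $W$ tend to
zero, and $W'=-ce^{p\varphi}(1+o(1))$ with $c,p>0$.
\end{itemize}
The D-brane potential has $p=2$, $c=9$ and $m=3$. Starobinsky's potential
$W=\frac32(1-e^{2\varphi/\sqrt3})^2$ is another example.

From the initial data we define
\begin{equation}
\varphi_\infty=\varphi+\Pi\,\frac{{\rm arsinh}\,\lambda}{3\lambda},\qquad
N(x)=\frac3{pc}\,e^{-p\varphi_\infty(x)},\qquad N=\min_\Sigma N(x),
\label{Ndef}
\end{equation}
where $3\lambda^2=\Pi^2+\frac12|S|^2$. For the D-brane potential
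$N(x)=\frac16e^{-2\varphi_\infty}$. The Hubble rate of a flat universe with
dust and vacuum energy is denoted by
\[
H_*(t)=h\coth(3ht/2),\qquad\hbox{with }H_*=2/(3t)\hbox{ for }h=0.
\]

\begin{theorem}
Let $0<\delta<1$ and $M_0\ge2$. There is an integer $k$ such that for every
$M_1$ there are $\varepsilon,h_0,N_0>0$ with the following property. Let
$0\le h\le h_0$, and take smooth data obeying the constraints and
\begin{equation}
\begin{gathered}
0<H\le M_0,\qquad \max\varphi-\min\varphi\le M_0,\qquad N\ge N_0,\\
\|\partial u\|_{k-1}\le M_1,\qquad\|w\|_k\le\varepsilon.
\end{gathered}
\label{data}
\end{equation}
Put $T=\infty$ if $h\ge e^{-(3-\delta)N}$, and $T=e^{(3-\delta)N}$ otherwise.
Then the solution exists on $[0,T)\times\Sigma$ and has $H>0$. There are
constants $t_0,C_1,C$, independent of $h$ and of the data, such that with
$T_1=C_1N$:
\begin{itemize}
\item[(a)] Every worldline inflates. We have $|H-1|+|\dot H|\le\delta$ for
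$t_0\le t\le(1-\delta)N(x)$, and $|n(T_1,x)-N(x)|\le\delta N(x)$.
\item[(b)] The dilaton settles everywhere. For $T_1\le t<T$,
\begin{gather*}
|\varphi|+|\Pi|\le CH_*,\qquad |H/H_*-1|\le\delta,\\
|S|+|\Psi|+|\bar R_{ij}|^{1/2}\le e^{-\delta N/10}H_* .
\end{gather*}
\item[(c)] If $T=\infty$, then $\varphi$, $\Pi$ and $H-h$ tend to zero
exponentially, uniformly on $\Sigma$, and all causal geodesics are future
complete.
\end{itemize}
\end{theorem}

The only small quantity in (\ref{data}) is $w$, which measures the inverse
wavelength. The data need not be close to a homogeneous solution, as two
examples with large $\ell$ show. For any metric $g_0$ on $\Sigma$, take
$g=\ell^2g_0$, $K_{ij}=2\delta_{ij}$, a constant $\varphi$ on the plateau, and
$\Pi^2=12-2V+\frac12\bar R$. These data have in general no symmetry. On a flat
torus of size $\ell$, take any profile $\varphi(x^1)$ on the plateau, $\Pi=0$,
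and $K={\rm diag}(2,2+s,2-s)$ with $s^2=12-2V-|\Psi|^2$. Here $N(x)$ varies by
any prescribed factor. Both families solve (\ref{constr}).

The next theorem shows that $3-\delta$ cannot be replaced by $3+\delta$, either
in the lifetime or in the condition on $h$. Write $\rho=\Pi^2+2W$ for the
energy of the dilaton above its minimum.

\begin{theorem}
There is $r_0>0$, depending only on $W$, with the following property. Let
$0<\delta<1$. Consider the closed Robertson--Walker solution with a
sufficiently large fixed initial radius $\ell$, $\Pi(0)=0$ and $H(0)>0$. If $N$
is large enough and $0\le h\le e^{-(3+\delta)N}$, then $\rho$ is $O(N^{-2})$ at
$t=T_1$. The universe later contracts, and $\rho$ rises to $r_0$ before
$t=e^{(3+\delta)N}$.
\end{theorem}

These data satisfy (\ref{data}) for large $\ell$ and $N$. So the threshold for
the class (\ref{data}) is $\Lambda-\Lambda_*=\Lambda_*e^{-6N(1+o(1))}$.

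\section{Cosmological Evolution}

We prove Theorem 1 by a continuity argument and then derive Theorem 2. We use
the local existence and uniqueness of smooth solutions for smooth constrained
data \cite{cbg}. We also use the following Gagliardo--Nirenberg and Moser
inequalities on $\Sigma$ \cite{taylor}, in which $2\le j\le k$ and
$\theta=2/(2k-5)$:
\begin{gather}
\|\partial v\|_\infty\le C\|v\|_\infty^{1-\theta}\|v\|_{k-1}^\theta,\qquad
\|v\|_{k-j}\le C\|v\|_0^{\frac{j-1}{k-1}}\|v\|_{k-1}^{\frac{k-j}{k-1}},
\label{GN}\\
\|\partial^{i_1}v\cdots\partial^{i_j}v\|_0\le C\|v\|_\infty^{j-1}\|v\|_{k-j}
\qquad(i_1+\dots+i_j\le k-j),\label{moser}\\
\|[\partial^i,y]v\|_0\le C\bigl(\|\partial y\|_\infty\|v\|_{k-1}
+\|v\|_\infty\|\partial y\|_{k-1}\bigr)\qquad(i\le k).\label{comm}
\end{gather}

\paragraph{Constants and weights}
By (\ref{fried}), $\lambda\le2M_0$ initially if $\varepsilon$ is small. Hence
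$\max N(x)\le C_0N$, with $C_0\ge1$ depending only on $M_0$ and $W$. Put
\[
\eta=\delta/1000,\qquad C_1=8C_0/\eta,\qquad\sigma=\eta/C_1 .
\]
Further constants are chosen in this order: $A_0$, depending only on $M_0$ and
$W$; then $k$ and a small $\kappa$; then $A_1$, which also depends on $M_1$;
and last $\varepsilon,h_0,N_0$. A constant $C$ may depend on all but the last
three. By $o(1)$ we mean a quantity that tends to zero uniformly as
$\varepsilon,h_0\to0$ and $N_0\to\infty$.

The function $H_*$ decreases, $tH_*$ is nondecreasing, and
\[
\dot H_*=-\tfrac32(H_*^2-h^2),\qquad
\max\{h,2/(3t)\}\le H_*\le h+2/(3t).
\]
Let $\mu(t)$ be continuous, equal to $1$ on $[0,T_1/2]$, linear on
$[T_1/2,T_1]$, and equal to $H_*$ afterwards. Let $\tau=\int_{T_1}^t\mu$ for
$t\ge T_1$ and $\tau=0$ before. Define
\[
b=\sigma\min\{t,T_1\}+6\eta\tau,\qquad
\bar n=(1-\eta)\bigl[\min\{t,(1-\eta)N\}+\tau\bigr].
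\]
Then $\mu\le1$ is nonincreasing and $\dot b\ge\sigma\mu$. For $j\ge1$ it
follows that $\int_0^t\mu e^{jb}\le e^{jb}/\sigma$ and
$\int_0^\infty\mu e^{-jb}\le1/\sigma$. From $\dot H_*\ge-\frac32H_*^2$ we get
\begin{equation}
e^{-3\tau/2}\le\tfrac32T_1\mu .\label{mutau}
\end{equation}

The definition of $T$ is used to obtain the inequalities
\begin{equation}
e^{-\bar n+10b}\le\mu\quad(t<T),\qquad
e^{-\bar n+10b}\le e^{-\delta N/6}\mu\quad(T_1/2\le t<T).\label{horizon}
\end{equation}
For $t\le T_1/2$ they follow from $b\le\eta\min\{t,N\}$. For later times
$\bar n-10b\ge(1-12\eta)N+(1-61\eta)\tau$. Also
$\mu\ge\frac23e^{-(3-\delta)N}$ for $t<T$. With (\ref{mutau}) this gives
\[
\mu^{-1}e^{-\bar n+10b}\le2T_1e^{-(1-12\eta)N}\mu^{-(1+122\eta)/3}
\le4T_1e^{-(\delta/3-134\eta)N},
\]
which is less than $e^{-\delta N/6}$ for large $N$.

Let $E=e^{2b}f$ and $U=(K,\gamma,m\varphi,\Pi,\Psi,E)$. Suppose that on
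$[0,T']$, with $T'<T$, the solution exists and satisfies
\begin{gather}
H\ge0,\qquad n\ge\bar n-1,\qquad\int_0^t|S|\le A_0,\qquad\varphi\le A_0,
\nonumber\\
|K|+|\gamma|+|\Pi|+|\Psi|+|E|+\min\{|\varphi|,1\}\le A_0\mu,\label{B1}\\
|\partial U|\le A_1\mu e^b.\label{B2}
\end{gather}
This holds for small $T'$. We show that all these inequalities are then strict.
Statements below refer to times in $[0,T']$.

\paragraph{High derivatives}
By section 2,
\[
\dot U=e^{-2b}E_i^a{\cal A}^iX_aU+JU+G(U)+2\dot b\,(0,\dots,0,E).
\]
The ${\cal A}^i$ are constant symmetric matrices, and $J$ is the constant
antisymmetric matrix $(m\varphi,\Pi)\mapsto(m\Pi,-m^2\varphi)$. The function
$G$ consists of terms quadratic in $K,\gamma,\Pi,\Psi,E$ and of multiples of
$V$ and $V'-m^2\varphi$. By (\ref{B1}), its Jacobian has norm at most $A\mu$,
where $A$ depends only on $A_0$ and $W$. Its higher derivatives are bounded.

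Apply between $1$ and $k$ derivatives, multiply by the differentiated $U$, and
integrate over $\Sigma$. The $J$ term drops out. After integration by parts and
(\ref{comm}), the principal term contributes a growth rate at most
$Ce^{-2b}(\|E\|_\infty+\|\partial U\|_\infty)\le C\mu e^{-b}$. We treat $G$ by
the chain rule and (\ref{moser}) with $v=\partial U$. For
$Z=\|\partial U\|_{k-1}$ the result is
\[
\dot Z\le(A\mu+2\dot b+C\mu e^{-b})Z
+C\sum_{j=2}^k(\mu e^b)^{j-1}\|\partial U\|_{k-j}.
\]
Write $Z=e^{2kb}Y$. Since $\|\partial U\|_0\le Ce^{2b}$, (\ref{GN}) gives
$\|\partial U\|_{k-j}\le Ce^{2(k-j+1)b}(1+Y)$. Therefore
\[
\dot Y\le\bigl(A\mu-2(k-1)\dot b\bigr)Y+C\mu e^{-b}(1+Y).
\]
Because $A$ does not depend on $k$, we can fix $k\ge8$ with
$k\ge1+A/(2\sigma)$ and $\theta\le4\eta$. The first term is then nonpositive,
and Gr\"onwall's inequality gives $Y\le C$. We have $2k\theta\le3$, and
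(\ref{mutau}) gives $\mu^{-\theta}\le e^b$ for large $N$. The first inequality
in (\ref{GN}) now yields
\begin{equation}
|\partial^2U|\le C\mu e^{5b}.\label{second}
\end{equation}

\paragraph{Dilution of gradients and shear}
Multiply (\ref{weq}) by $e^n$ and use $\int|S|\le A_0$. This gives
$|f|\le C\varepsilon e^{-n}$, and then $|w|\le C\varepsilon e^{-n+b}$ by
(\ref{B2}). Differentiating (\ref{weq}) adds the sources $\partial K*w$,
$\partial f*\partial u$ and $f*\partial^2u$. Only the first occurs for $f$, so
$|\partial f|\le C\varepsilon e^{-n+b}$. By (\ref{second}) all three are then at
most $C\varepsilon\mu e^{-n+5b}$. Using (\ref{horizon}) and (\ref{second}) we
obtain
\begin{equation}
|w|+|\partial w|\le C\varepsilon e^{-n+5b},\quad
|\cR|\le C\varepsilon^2e^{-2n+10b},\quad
|\partial\cR|\le C\varepsilon\mu e^{-n+5b}.\label{wbound}
\end{equation}
Integrate the shear equation, using $H\ge0$ and
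$\int_0^te^{10b}\le e^{10b}/(\sigma\mu)$. Then integrate its spatial
derivative. The results are
\begin{equation}
|S|\le|S(0)|e^{-3n}+C\varepsilon^2e^{-n},\qquad
|\partial S|\le Ce^{-n+5b}.\label{shear}
\end{equation}

Put $\omega=|\cR|+|S|^2$ and $\omega'=|\partial\cR|+|S||\partial S|$. By
(\ref{horizon}),
\begin{equation}
|\cR|+|\partial\cR|\le C\varepsilon\mu^2e^{-5b},\qquad
\omega+\omega'\le C\mu^2e^{-5b}.\label{forcing}
\end{equation}
In particular $\omega=o(1)H_*^2$ for $t\ge N/2$.

The bounds (\ref{horizon}) and (\ref{wbound}) show that $\gamma,\Psi,E$ and
their first derivatives are $o(1)\mu$. From (\ref{B1}) and (\ref{horizon}) we
have $e^{-n}\le3\mu$ and $\int e^{-3n}\le12$. So (\ref{shear}) bounds $|S|/\mu$
and $\int|S|$ in terms of $M_0$ alone. It remains to control $H,\varphi,\Pi$
and $\partial u$, which we do along one worldline at a time.

\paragraph{Inflation}
In this and the next three paragraphs, constants implied by $O(\cdot)$ depend
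only on $W$ and $M_0$. Choose $L$ such that for $\varphi\le-L$
\[
|W-\tfrac32|+|W'|+|W''|\le\kappa,\qquad|1+W'/(ce^{p\varphi})|\le\kappa .
\]
On a fixed time interval the solution of (\ref{ode}) is within $o(1)$ of the
solution with $V\equiv\frac32$ and $\cR=0$. In that limit
$H=\sqrt{1+\lambda^2}$, and $\lambda,\Pi,S$ are proportional to $e^{-3n}$. Hence
$\int_0^\infty\lambda\,dt=\frac13{\rm arsinh}\,\lambda(0)$, and $\varphi$ tends
to the value $\varphi_\infty$ of (\ref{Ndef}). So there is a fixed time $t_0$
at which $|\Pi|+|S|+|\varphi-\varphi_\infty|\le\kappa$.

Let $t_e$ be the first time at which $\varphi=-L$. On $[0,t_e]$, (\ref{fried})
gives $H\ge1-\kappa$. On $[t_0,t_e]$, (\ref{ode}) then gives
$|\Pi|+|S|=O(\kappa)$, so $H-1$ and $\dot H$ are $O(\kappa)$. In the Duhamel
formula for $\Pi$ we may therefore substitute
$-W'(\varphi(t'))=ce^{p\varphi(t)}(1+O(\kappa))e^{O(\kappa)(t-t')}$. This gives
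\[
\Pi=\tfrac c3e^{p\varphi}(1+O(\kappa))+\xi,\qquad
|\xi|\le O(\kappa)e^{-2(t-t_0)}+o(1)e^{-5\sigma t}.
\]
The function $\tilde\varphi=\varphi-\int_{t_0}^t\xi$ is $\varphi+O(\kappa)$,
and it obeys
\[
\frac d{dt}\Bigl(\frac3{pc}e^{-p\tilde\varphi}\Bigr)=-1+O(\kappa).
\]
Thus both $t_e$ and $n(t_e)$ equal $N(x)(1+O(\kappa))$ for large $N$.

\paragraph{Exit from inflation}
At $t_e$ we have $S=o(1)$ and $\Pi=\frac c3e^{-pL}(1+O(\kappa))$, whereas
$3-2W=\frac{2c}pe^{-pL}(1+O(\kappa))$. Hence $\rho(t_e)$ is at most a fixed
number $\rho_1<3$, and the set $\{\rho\le\rho_1\}$ is compact.

For the flat Robertson--Walker system with $h=0$ we have $3H^2=\rho$ and
$\dot\rho=-6H\Pi^2$. By LaSalle's principle every orbit in this set tends to
the origin. By compactness, all of them have $H\le\kappa/2$ after a fixed time
$t_L$. Those starting at $\varphi=-L$ have $H$ bounded below by a positive
constant until then. On $[t_e,t_e+t_L]$ our solution is within $o(1)$ of such
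an orbit. So $H>0$ there, and at $t_o=t_e+t_L$ it lies between a fixed positive
number and $\kappa$. Note that $(1-\eta)N\le t_e<t_o\le2C_0N=\eta T_1/4$.

\paragraph{Oscillations}
Consider $t\ge t_o$ for as long as $H_*/2\le H\le2\kappa$. There
$\omega=o(1)H^2$, and (\ref{fried}) gives $\rho=3(H^2-h^2)+O(\omega)$. Hence
$|\varphi|+|\Pi|=O(H)$. From (\ref{ode}) and (\ref{fried}),
\[
\dot H=-\Pi^2+O(\omega),\qquad
\frac d{dt}(\varphi\Pi)=2\Pi^2-\rho+O(H\rho+\omega).
\]
The corrected Hubble rate $\tilde H=H+\frac12\varphi\Pi=H(1+O(H))$ therefore
satisfies
\begin{align}
\rho&=3(\tilde H^2-h^2)(1+O(H))+O(\omega),\nonumber\\
\dot{\tilde H}&=-\tfrac32(\tilde H^2-h^2)(1+O(H))+O(\omega).\label{Htilde}
\end{align}
It follows that $\dot{\tilde H}=-\frac32(\tilde H^2-h^2)+O(\kappa)\tilde H^2$.
We compare with the equations $\dot y=-\frac32(q^2y^2-h^2)$ for
$q=1\pm O(\kappa)$, which are solved by $q^{-1}H_*(q(t-{\rm const}))$. Since
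$\tilde H(t_o)\ge2H_*(t_o)$, we obtain
\begin{equation}
(1-O(\kappa))H_*(t)\le H\le(1+O(\kappa))H_*(t-t_o).\label{Hbounds}
\end{equation}
Also $\tilde H$ decreases whenever it exceeds $2h$. So the range
$H_*/2\le H\le2\kappa$ is never left.

Now $H_*(t-t_o)\le H_*(t)\,t/(t-t_o)$. For small $\kappa$ we conclude that
$H\le4\mu$ for $t\ge T_1/2$, and that
\begin{equation}
|H/\mu-1|\le\eta\qquad(t\ge T_1).\label{Hmu}
\end{equation}
Together with the two preceding paragraphs, this gives $H>0$ and $n\ge\bar n$.
It also bounds $\varphi$ from above, and $(H+|\Pi|+\min\{|\varphi|,1\})/\mu$,
in terms of $M_0$ and $W$ alone. For large $A_0$, all of (\ref{B1}) is
therefore strict.

\paragraph{Growth of inhomogeneity before $T_1$}
Let $\chi=\partial\varphi$ and $\psi=\partial\Pi$. Differentiating (\ref{ode})
gives the linear system
\begin{align}
(\partial H)\dot{}&=-6H\partial H+2W'\chi+\partial\cR,&
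\dot\chi&=\psi,\nonumber\\
(\partial S)\dot{}&=-3H\partial S-3S\partial H+\partial\cR,&
\dot\psi&=-3H\psi-3\Pi\partial H-W''\chi+\partial\cR.\label{lin}
\end{align}
The diagonal coefficients are nonpositive. On $[t_0,t_e]$ we use the norm whose
square is $|\partial H|^2+|\partial S|^2+\psi^2+(\sigma\chi/4)^2$. Its growth
rate is at most $\sigma/8+O(\kappa/\sigma)$. On $[t_o,T_1]$ we replace
$\sigma\chi/4$ by $m\chi$, and the growth rate is $O(\kappa)$. For small
$\kappa$ both rates are below $\sigma/2$. The two remaining intervals have
fixed lengths, and the coefficients are bounded on them. By (\ref{forcing}),
\begin{equation}
|\partial u|\le C_2e^{b/2}\qquad(t\le T_1),\label{early}
\end{equation}
where $C_2$ does not depend on $A_1$. Taking $A_1$ large makes (\ref{B2})
strict for $t\le T_1/2$. On $[T_1/2,T_1]$ it is strict for large $N$, because
$\mu\ge2/(3T_1)$ and $b\ge\eta N/2$ there.

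\paragraph{Growth of inhomogeneity after $T_1$}
The sharp exponent requires $\partial u$ to decay almost as fast as the
background. Here $H=o(1)$ and $|\varphi|+|\Pi|=O(H)$. Put
\[
Q=\psi^2+m^2\chi^2,\qquad\Delta=\Pi\psi+m^2\varphi\chi,\qquad\beta=W'''(0).
\]
Differentiating (\ref{fried}) gives
\begin{equation}
3H\partial H=\Delta+O(H^2Q^{1/2}+\omega').\label{dH}
\end{equation}
Substituting this in (\ref{lin}), we find
\[
\dot Q=-6H\psi^2-\frac{2\Pi\psi\Delta}H-2\beta\varphi\chi\psi
+O(H^2Q+\omega'Q^{1/2}).
\]

We remove the oscillating part of the right side. Let ${\cal L}$ be the time
derivative for free oscillators: ${\cal L}\varphi=\Pi$,
${\cal L}\Pi=-m^2\varphi$, ${\cal L}\chi=\psi$ and ${\cal L}\psi=-m^2\chi$.
With $P=(m^2\varphi\chi^2-\varphi\psi^2+\Pi\chi\psi)/3m^2$, one checks that
\begin{gather*}
{\cal L}(\chi\psi)=2\psi^2-Q,\qquad{\cal L}\Delta=0,\\
{\cal L}(\varphi\psi+\Pi\chi)=4\Pi\psi-2\Delta,\qquad
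{\cal L}P=\varphi\chi\psi.
\end{gather*}
The true time derivative differs from ${\cal L}$ by $O(H^2)$ on
$(\varphi,\Pi)$ and by $O(HQ^{1/2}+\omega')$ on $(\chi,\psi)$. Also
$\dot H=O(H^2)$. Hence
\[
\tilde Q=Q+3H\chi\psi+\frac{\Delta(\varphi\psi+\Pi\chi)}{2H}+2\beta P
=Q(1+O(H))
\]
satisfies
\begin{equation}
\dot{\tilde Q}=-3HQ-\frac{\Delta^2}H+O(H^2Q+\omega'Q^{1/2}).\label{Qtilde}
\end{equation}

The gravitational term $-\Delta^2/H$ has the favorable sign, and we drop it.
Let $y=\tilde Q^{1/2}/\mu$. From (\ref{forcing}), (\ref{Hmu}) and
$\dot\mu\ge-\frac32\mu^2$ we get
\[
\dot y\le3\eta\mu y+C\mu e^{-5b}=\tfrac12\dot b\,y+C\mu e^{-5b}.
\]
By (\ref{early}), $y(T_1)\le CNe^{b(T_1)/2}$. So $y\le CNe^{b/2}$, which is
$o(1)e^b$ because $b\ge\eta N$. The same bound holds for $|\partial H|/\mu$ by
(\ref{dH}), and for $|\partial S|/\mu$ by (\ref{shear}). Thus (\ref{B2}) is
strict at all times.

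\paragraph{End of the proof of Theorem 1}
Suppose that (\ref{B1}) and (\ref{B2}) hold up to a finite time $T'<T$. The
estimate for $Y$ can be repeated with any larger $k$, so all derivatives of $U$
stay bounded. The frame stays invertible, since $\det f=e^{-3n}\det f(0)$. The
solution thus reaches $T'$ with smooth constrained data, and by local existence
it continues in geodesic gauge. The inequalities are strict at $T'$, so they
persist. They therefore hold on $[0,T)$.

Part (a) follows from the paragraph on inflation, because (\ref{Hbounds}) gives
$n(T_1)-n(t_e)\le C+2\ln T_1+2hT_1=o(1)N$. Part (b) follows from (\ref{Hmu}),
(\ref{wbound}), (\ref{shear}) and the second inequality in (\ref{horizon}).

For part (c) we have $h>0$ and $b\ge6\eta h(t-T_1)$, so $\omega$ decays
exponentially. By (\ref{Htilde}), $\tilde H-h$ obeys a linear equation with
damping rate at least $h$ and source $O(\omega)$. Hence $\tilde H-h$ and $\rho$
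decay exponentially. Along a causal geodesic with affine parameter $s$ and
tangent $\zeta$,
\[
d\zeta^0/ds=-K_{ij}\zeta^i\zeta^j\le|S|(\zeta^0)^2 .
\]
Since $\int\|S\|_\infty dt<\infty$, $\zeta^0=dt/ds$ is bounded. The slices are
compact, so an inextendible geodesic reaches every $t$, and $s$ is unbounded.
This proves Theorem 1. \hfill$\square$

\paragraph{Evolution in a closed universe}
We now prove Theorem 2. On $S^3$ with a left-invariant frame,
$\|w\|_k=O(1/\ell)$ and $\partial u=0$. Apply Theorem 1 with $\delta/10$ in
place of $\delta$. At $t=T_1$ it gives $\rho=O(N^{-2})$, $H\ge1/(2T_1)$, and a
radius $a\le\ell e^{(1+\delta/10)N}$. The exact equations are
\[
r\equiv H^2+a^{-2}=h^2+\rho/3,\qquad\dot H=-\Pi^2+a^{-2},\qquad
\dot\rho=-6H\Pi^2 .
\]
Consider the maximal interval after $T_1$ on which $10h^2\le r\le r_0$, with
$r_0$ small. Whatever the sign of $H$, the virial identity used above gives
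\[
\dot{\tilde H}=-\tfrac32(r-h^2)+a^{-2}+O(r^{3/2})\le-\tfrac14r .
\]
Since $\tilde H^2=O(r)$, the integral $\int r\,dt$ is bounded on this interval.
Likewise $\tilde\rho=\rho+3H\varphi\Pi=\rho(1+O(r^{1/2}))$ obeys
\[
\dot{\tilde\rho}=-3H\tilde\rho+O(r\tilde\rho).
\]
Hence $\rho a^3\le\Gamma\equiv Ca(T_1)^3$, and $\Gamma\le e^{(3+\delta/2)N}$
for large $N$.

Now $a^{-2}\le r\le\rho\le\Gamma a^{-3}$. So $a\le\Gamma$ and
$r\ge\Gamma^{-2}>10h^2$, and the interval can end only at $r=r_0$. On it
$\dot{\tilde H}\le-c'(\tilde H^2+\Gamma^{-2})$ for a constant $c'>0$. Thus
$\arctan(\Gamma\tilde H)$ decreases at a rate at least $c'/\Gamma$, and the
interval has length at most $\pi\Gamma/c'$. Therefore $r$ reaches $r_0$ before
$t=e^{(3+\delta)N}$, and then $\rho=3(r_0-h^2)>r_0$. Since $\rho$ can grow only
when $H<0$, the universe has contracted. \hfill$\square$

\section{Conclusion}

The sequence of inflation, oscillation and stabilization found in \cite{kim}
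for flat homogeneous universes takes place in the full nonlinear theory. It
occurs on any closed oriented three-manifold, for long-wavelength data of large
amplitude. The local number of e-foldings is given to leading order by
(\ref{Ndef}). If the vacuum energy is tuned exactly to zero, the dilaton keeps
settling for a time $e^{3N(1-o(1))}$, and no larger exponent holds for the
whole class of data. A vacuum energy above $e^{-6N(1-o(1))}$ times the plateau
energy makes the stabilization permanent.

The analysis is classical. It omits the antisymmetric tensor field and the
decay of the dilaton, and decay into radiation would change the exponent. The
constants are not explicit, and the data start on the plateau. We do not treat
large gradients inside the Hubble radius. The allowed $\varepsilon$ depends on
the initial Hubble rate through $M_0$, so there is no conflict with the growth
of gradients before inflation reported in \cite{shterenberg}. The fate of
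general data below the threshold, after the time $e^{3N}$, remains open.

\end{document}
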